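\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{counterexample}[theorem]{Counterexample}

\newcommand{\cB}{\mathbf{B}}
\newcommand{\cC}{\mathbf{C}}
\newcommand{\cD}{\mathbf{D}}
\newcommand{\Cb}{\mathbf{C}_{\mathrm b}}
\newcommand{\Db}{\mathbf{D}_{\mathrm b}}
\newcommand{\Mat}{\mathbf{Mat}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dg}{^{\dagger}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\psmall}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
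\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\nul}{null}

\title{Existence and Uniqueness of Traces on Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fairbanks and Selinger proved that the unitaries, isometries, coisometries, and contractions of a dagger additive category are traced with respect to the direct sum, provided that Moore-Penrose pseudoinverses exist. We replace this hypothesis by a weaker one that is also necessary. Suppose that $2$ is invertible, as it is in their setting. Then one of the four subcategories is traced if and only if all of them are, if and only if bounded arrows have range projections and the projection lattices are modular. The traces are then unique. In particular, the contractions over any finite von Neumann algebra are traced, whereas the category of Hilbert spaces and contractions admits no trace at all. The assumption on $2$ can be weakened, but we show by counterexamples that it cannot be dropped.
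\end{abstract}

\section{Introduction}

A trace \cite{JSV} turns an arrow $f\colon A\oplus X\to B\oplus X$ into an arrow $\Tr^X f\colon A\to B$ by closing a loop around $X$. When $\oplus$ is a direct sum, one expects an input $u$ to produce the output $v$ whenever there is a value $x$ on the loop that satisfies the \emph{feedback equation}
\begin{equation}\label{eq:feedback}
  f\pmat{u\\x}=\pmat{v\\x}.
\end{equation}
For a general linear map, this equation does not determine $v$ as a function of $u$. Bartha \cite{Bartha} found that isometries between finite dimensional Hilbert spaces do carry a trace, and Andr\'es-Mart\'inez \cite{AM} extended it to contractions. Fairbanks and Selinger \cite{FS} then proved that in every dagger additive category with pseudoinverses, the unitaries, the isometries, the coisometries, and the contractions are traced. We call these \emph{the four subcategories}. Fairbanks and Selinger asked whether their assumptions could be reduced, and observed that dagger kernels do not suffice for their construction.

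These results all proceed by checking a particular formula, such as the kernel-image trace of \cite{MSS}. They leave open whether a different trace might exist where the formula breaks down. In this paper, we determine when there is any trace at all. The key fact is that, under a mild hypothesis, the trace axioms alone force every trace to obey the feedback equation.

We need a few terms, whose precise definitions are given later. The \emph{bounded} arrows of $\cC$ are the finite sums of contractions, and they form a subcategory $\Cb$. The \emph{support} of an arrow is the abstract version of the projection onto the closure of its range. A contraction is \emph{well-posed} if \eqref{eq:feedback} determines a contraction $A\to B$. Finally, \emph{having attenuators} is a weak form of the assumption that $2$ is invertible. It holds whenever pseudoinverses or dagger kernels exist.

We prove the following.

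\begin{theorem}\label{thm:main}
Consider these conditions on a dagger additive category $\cC$.
\begin{enumerate}[(a)]
\item $\Cb$ has supports, and the projections on each object form a modular lattice.
\item $\Cb=\Db$ for some dagger additive category $\cD$ with pseudoinverses.
\item Every contraction $A\oplus X\to B\oplus X$ is well-posed.
\item Each of the four subcategories has a trace.
\item At least one of the four subcategories has a trace.
\end{enumerate}
Then $(a)\Leftrightarrow(b)\Rightarrow(c)\Rightarrow(d)\Rightarrow(e)$, and under (c), the unitaries and the contractions have dagger traces. If $\cC$ has attenuators, then all five conditions are equivalent, and each of the four subcategories has at most one trace.
\end{theorem}

The theorem of \cite{FS} is the case $\cD=\cC$ of $(b)\Rightarrow(d)$. Without attenuators, none of the three one-way implications can be reversed, and uniqueness fails. Here are some consequences of the theorem.

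\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}[(i)]
\item In a dagger additive category with dagger kernels, each of the four subcategories is traced if and only if all projection lattices are modular.
\item In an additive C*-category, each of the four subcategories is traced if and only if every endomorphism algebra is a finite Rickart C*-algebra.
\item The category of Hilbert spaces and contractions has no trace with respect to $\oplus$.
\end{enumerate}
\end{corollary}

Part (ii) applies to matrices over any finite von Neumann algebra, where the kernel-image trace need not be total (Example~\ref{exa:vn}). Part (iii) settles the infinite dimensional case, which was raised in \cite[Section~3.3.4]{AM}. Lemonnier \cite[Section~5.2.3]{Lemonnier} conjectured that a particular formula fails there, and two formulas were shown to fail in \cite[Appendix~B]{FS}.

Several of our tools are classical. The implication $(a)\Rightarrow(b)$ is a categorical form of the algebra of affiliated operators of Murray and von Neumann \cite{MvN}, which was developed algebraically by Berberian \cite{Berberian} and Handelman \cite{Handelman}, among others. The name ``feedback equation'' comes from Girard \cite{Girard}, who studied it for self-adjoint contractions by order-theoretic methods; we do not use his results. Our proof that traces obey it is modeled on an optical ring resonator. For the optical reading of Bartha's trace, see Kadu and Sabry \cite{KS}.

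Section~\ref{sec:background} fixes notation. We study supports in Section~\ref{sec:supports} and the feedback equation in Section~\ref{sec:feedback}, and prove Theorem~\ref{thm:main} in Section~\ref{sec:main}. The appendices treat operator algebras, matrices over integral domains, and counterexamples.

\section{Background}\label{sec:background}

\subsection{Dagger additive categories}

We follow the terminology of \cite{FS}. A \emph{dagger additive category} is an additive category with an identity-on-objects involutive contravariant functor $\dagger$, such that the biproduct projections and injections satisfy $\pi_i=\iota_i\dg$. We write $gf$ for ``first $f$, then $g$'', $(u;v)$ for a column, and $(u,v)$ for a row. We say that $l$ \emph{kills} $k$ if $lk=0$, and that $p$ \emph{fixes} $k$ if $pk=k$.

An arrow $f$ is an \emph{isometry} if $f\dg f=1$, a \emph{coisometry} if $ff\dg=1$, and \emph{unitary} if it is both. A \emph{projection} is an endomorphism with $p=p^2=p\dg$. Projections are ordered by $p\sqsubseteq q$ if $qp=p$. A \emph{pseudoinverse} of $f$ is an arrow $f^+$ such that $ff^+f=f$, $f^+ff^+=f^+$, and $ff^+$ and $f^+f$ are self-adjoint. The category is \emph{definite} if $f\dg f=0$ implies $f=0$.

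The \emph{dagger idempotent completion} \cite{Selinger-idem} has as objects the pairs $(A,p)$ with $p$ a projection on $A$, and as arrows $(A,p)\to(B,q)$ those $f$ with $f=qfp$. It is dagger additive, and each of its projections has the form $mm\dg$ for an isometry $m$.

\subsection{Contractions and bounded arrows}

Write $f\le g$ if $g-f=k\dg k$ for some $k$. This preorder is preserved by sums, by direct sums, and by $f\mapsto h\dg fh$. A \emph{contraction} is an arrow with $f\dg f\le1$, that is, one for which some column $(f;k)$ is an isometry. For an isometry $m\colon T\to A$, the matrix
\[
  U_m=\pmat{0&m\dg\\ m&1-mm\dg}
\]
is a unitary on $T\oplus A$ that exchanges $(1;0)$ and $(0;m)$.

\begin{proposition}[Dilation {\cite[Section~3.1]{FS}}]\label{prop:dilation}
In a dagger additive category, an arrow is a contraction if and only if it is a matrix component of a unitary. Contractions are closed under composition, $\oplus$, and $\dagger$.
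\end{proposition}

\begin{definition}[Bounded arrow]
An arrow of $\cC$ is \emph{bounded} if it is a finite sum of contractions. The bounded arrows form a dagger additive subcategory $\Cb$.
\end{definition}

The categories $\cC$ and $\Cb$ have the same unitaries, and therefore the same four subcategories and the same projections. So any necessary condition for a trace has to be a condition on $\Cb$.

\subsection{Trace}\label{sec:trace}

A \emph{trace} on a symmetric monoidal category is a family of operations $\Tr^X$, from arrows $A\oplus X\to B\oplus X$ to arrows $A\to B$, that satisfies the following axioms \cite{JSV}.
\begin{itemize}
\item Naturality: $\Tr^X((h\oplus1)f(g\oplus1))=h(\Tr^Xf)g$.
\item Dinaturality: $\Tr^X((1\oplus g)f)=\Tr^Y(f(1\oplus g))$ for $g\colon Y\to X$.
\item Vanishing: $\Tr^0f=f$ and $\Tr^{X\oplus Y}f=\Tr^X\Tr^Yf$.
\item Superposing: $\Tr^X(g\oplus f)=g\oplus\Tr^Xf$.
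\item Yanking: the trace of the symmetry on $X\oplus X$ is $1_X$.
\end{itemize}
All our traces are total. A \emph{dagger trace} also satisfies $\Tr^X(f\dg)=(\Tr^Xf)\dg$.

We use the graphical language of traced categories \cite[Section~5]{Selinger-survey} in the following form. Every string diagram has a well-defined value. To compute it, cut any set of wires that meets all directed cycles, evaluate the resulting acyclic diagram, and trace out the cut wires. Replacing a subdiagram by its value does not change the value of the whole.

\section{Supports}\label{sec:supports}

\subsection{Basic properties}

\begin{definition}[Support]
In a dagger additive category, a \emph{support} of $k\colon T\to A$ is a projection $\supp k$ on $A$ that is killed by exactly the same arrows as $k$. The category \emph{has supports} if every arrow has one.
\end{definition}

Equivalently, $\supp k$ fixes $k$ and is killed by every arrow that kills $k$. It is the least projection that fixes $k$, and hence is unique. An arrow is epic if and only if its support is $1$. We have $\supp c\sqsubseteq\supp s$ if and only if every arrow that kills $s$ also kills $c$. Taking daggers, we see that the projection
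\[
  \nul k=1-\supp(k\dg)
\]
fixes exactly those $z$ with $kz=0$.

If supports exist, the projections on each object form a lattice, with $p\vee q=\supp(p,q)$ and $p\wedge q=\nul(1-p;\,1-q)$. An arrow kills $p\vee q$ if and only if it kills both $p$ and $q$. It is fixed by $p\wedge q$ if and only if it is fixed by both.

The next lemma uses standard arguments from the theory of Rickart $*$-rings \cite{Berberian}. Part (c) is a weak form of Douglas's lemma \cite{Douglas}; for related results in dagger categories, see \cite{DiMeglio}.

\begin{lemma}[Consequences of supports]\label{lem:supports}
Suppose a dagger additive category has supports.
\begin{enumerate}[(a)]
\item It is definite.
\item For every object $A$ and integer $n\ge1$, the arrow $n\cdot1_A$ is invertible.
\item If $u\colon T\to A$ and $v\colon T\to B$ satisfy $u\dg u=v\dg v$, then $v=wu$ for some $w$.
\end{enumerate}
\end{lemma}

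\begin{proof}
(a) If $k\dg$ kills $k$, then it kills $\supp k$. Taking daggers gives $k=(\supp k)k=0$.

(b) Let $p$ be the support of the diagonal $\delta\colon A\to A^n$. Each $\pi_i-\pi_j$ kills $\delta$, so the rows of $p$ are equal. Since $p=p\dg$, all its entries are equal to a single arrow $e$. Now $p\delta=\delta$ gives $ne=1$.

(c) Let $p=\supp(u;v)$. The row $(u\dg,-v\dg)$ kills $(u;v)$, so $p(u;-v)=0$. Adding $p(u;v)=(u;v)$, we get $p(2u;0)=(u;v)$. Take $w=2\pi_Bp\,\iota_A$.
\end{proof}

\subsection{The modular law}

We say that a category with supports satisfies the \emph{modular law} if $p\vee(q\wedge r)=(p\vee q)\wedge r$ for all projections $p,q,r$ on the same object with $p\sqsubseteq r$. We will reformulate this in terms of solving equations.

\begin{definition}[Ore condition]
A dagger additive category with supports satisfies the \emph{Ore condition} if, for all $c\colon A\to Y$ and $s\colon X\to Y$ with $\supp c\sqsubseteq\supp s$, there are arrows $u$ and $x$ such that $u$ is epic and $cu=sx$.
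\end{definition}

\begin{lemma}[Graph projection]\label{lem:graph}
Suppose supports exist and $\supp c\sqsubseteq\supp s$. There is a projection $g$ on $A\oplus X\oplus Y$ such that
\begin{enumerate}[(a)]
\item $g$ fixes $(u;x;y)$ if and only if $y=cu-sx$, and
\item if $(l_A,0,l_Y)$ kills $g$, then $l_A=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $g=\nul(c,-s,-1)$, so that (a) holds. If $(l_A,0,l_Y)$ kills $g$, it kills $(0;1;-s)$ and $(1;0;c)$. The first gives $l_Ys=0$, hence $l_Yc=0$. The second then gives $l_A=0$.
\end{proof}

\begin{lemma}[Modular law and Ore condition]\label{lem:ore}
A dagger additive category with supports satisfies the modular law if and only if it satisfies the Ore condition.
\end{lemma}

\begin{proof}
Assume the modular law, and let $c,s,g$ be as in Lemma~\ref{lem:graph}. Let $p\sqsubseteq r$ be the projections of $A\oplus X\oplus Y$ onto $X$ and onto $A\oplus X$. The arrow $1-(p\vee g)$ kills $p$ and $g$, so it kills $r$ by Lemma~\ref{lem:graph}(b). Therefore
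\[
  r=(p\vee g)\wedge r=p\vee(g\wedge r).
\]
Write $g\wedge r$ as a column $(u;x;0)$. Then $cu=sx$. If $lu=0$, then $(l,0,0)$ kills $p$ and $g\wedge r$, hence kills $r$, and so $l=0$. Thus $u$ is epic.

Conversely, assume the Ore condition. Given $p\sqsubseteq r$ and $q$, put $n=p\vee(q\wedge r)$ and $m=(p\vee q)\wedge r$. Then $n\sqsubseteq m$, as in any lattice. Since $m\sqsubseteq\supp(p,q)$, we have $mu=px+qy$ for some $x,y$ and some epic $u$. The arrow $qy=mu-px$ is fixed by $q$ and by $r$, and hence by $n$. Since $n$ also fixes $px$, we get $nmu=mu$. Cancelling $u$ gives $m\sqsubseteq n$.
\end{proof}

\subsection{Adjoining pseudoinverses}

\begin{proposition}[Adjoining pseudoinverses]\label{prop:fractions}
Let $\cB$ be a dagger additive category with supports that satisfies the modular law. Then $\cB$ is a dagger additive subcategory of a dagger additive category with pseudoinverses that has the same objects and the same unitaries.
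\end{proposition}

\begin{proof}
The dagger idempotent completion of $\cB$ has supports, computed as in $\cB$, and its projection lattices are intervals in those of $\cB$. It suffices to treat the completion and then restrict to the original objects. So assume that every projection has the form $mm\dg$ with $m$ an isometry.

Call an arrow \emph{regular} if it is monic and epic. Every arrow factors as
\begin{equation}\label{eq:factor}
  f=mre,\qquad\text{with $m$ an isometry, $r$ regular, and $e$ a coisometry.}
\end{equation}
Indeed, choose $mm\dg=\supp f$ and $e\dg e=\supp f\dg$, and put $r=m\dg fe\dg$. If $lr=0$, then $lm\dg$ kills $f$, hence kills $mm\dg$, so $l=0$. Thus $r$ is epic, and dually it is monic.

Suppose $s\colon X\to Y$ is regular and $c\colon A\to Y$ is arbitrary. By Lemma~\ref{lem:ore}, we have $cu=sx$ with $u$ epic. In the factorization $u=mre$, the isometry $m$ is unitary. So $ue\dg$ is regular, and $c(ue\dg)=s(xe\dg)$. Regular arrows are also closed under composition and are cancellable. They therefore admit a calculus of right fractions \cite[Chapter~I]{GZ}. This means that in the category $\cD$ obtained by inverting them, every arrow has the form $fs^{-1}$ with $f,s$ in $\cB$ and $s$ regular. Moreover, $\cD$ and the functor $\cB\to\cD$ are additive, and $f$ is sent to $0$ only if $fs=0$ for some regular $s$. Hence the functor is faithful. The dagger preserves regular arrows, so it extends to $\cD$ by the universal property. Thus $\cD$ is dagger additive.

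Let $g=mres^{-1}$ be an arbitrary arrow of $\cD$, where we have used \eqref{eq:factor}. Put $p=mm\dg$ and $y=se\dg r^{-1}m\dg$. Then $pg=g$ and $gy=p$. Applying this to $g\dg$, we find a projection $q$ and an arrow $z$ with $gq=g$ and $zg=q$. Let $g^+=zgy=qy=zp$. Then $gg^+=p$ and $g^+g=q$, and so $gg^+g=g$ and $g^+gg^+=g^+$.

Finally, if $vu^{-1}$ is unitary in $\cD$, then $v\dg v=u\dg u$ in $\cB$. By Lemma~\ref{lem:supports}(c), we have $v=wu$ with $w$ in $\cB$. So $vu^{-1}=w$ already belongs to $\cB$.
\end{proof}

\section{The feedback equation}\label{sec:feedback}

From now on, $\cC$ is a dagger additive category. Epis and supports are taken in $\Cb$ unless we say otherwise.

\subsection{Well-posed contractions}

\begin{definition}[Solution, well-posed]
A \emph{solution} of a contraction $f\colon A\oplus X\to B\oplus X$ is a triple $(u,x,v)$ of bounded arrows with a common domain such that $f(u;x)=(v;x)$. An arrow $t\colon A\to B$ \emph{respects} this solution if $tu=v$. We call $f$ \emph{well-posed} if it has a solution in which $u$ is epic, and some contraction respects all of its solutions.
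\end{definition}

\begin{proposition}[Well-posedness gives a trace]\label{prop:wellposed}
Suppose all contractions $A\oplus X\to B\oplus X$ are well-posed. Let $\tau^Xf$ be the unique contraction that respects all solutions of $f$. Then $\tau$ is a dagger trace on the contractions, and it restricts to the isometries, the coisometries, and the unitaries.
\end{proposition}

\begin{proof}
For each axiom, it suffices to check that the right-hand side respects the solutions of the arrow being traced on the left.

For naturality, a solution $(u,x,v)$ of $(h\oplus1)f(g\oplus1)$ gives a solution $(gu,x,v')$ of $f$ with $v=hv'$. So $v=h(\tau^Xf)gu$. For dinaturality, a solution $(u,x,v)$ of $(1\oplus g)f$ has $f(u;x)=(v;y)$ with $x=gy$. Then $(u,y,v)$ is a solution of $f(1\oplus g)$. For vanishing, $f(u;x;y)=(v;x;y)$ implies $(\tau^Yf)(u;x)=(v;x)$, which implies $(\tau^X\tau^Yf)u=v$. The case $X=0$, superposing, and yanking are immediate.

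Now choose solutions $(u,x,v)$ of $f$ and $(v',x',u')$ of $f\dg$ with $u$ and $v'$ epic. Computing $(v';x')\dg f(u;x)$ in two ways gives $(v')\dg v=(u')\dg u$, that is,
\[
  (v')\dg(\tau^Xf)u=(v')\dg(\tau^X(f\dg))\dg u.
\]
Cancelling shows that $\tau$ is a dagger trace. If $f$ is an isometry, then $u\dg u+x\dg x=v\dg v+x\dg x$. So $t=\tau^Xf$ satisfies $u\dg t\dg tu=u\dg u$, and is an isometry. Coisometries and unitaries follow by taking daggers.
\end{proof}

\subsection{Attenuators}

\begin{definition}[Attenuator]
An \emph{attenuator} for an object $T$ is a bounded epi $\gamma\colon T'\to T$ with $2\gamma\dg\gamma\le1$. We say that $\cC$ \emph{has attenuators} if every object has one.
\end{definition}

The inequality says that $(\gamma;\gamma)$ is a contraction: after passing through $\gamma$, a signal can be split into two equal parts. If an integer $n\ge2$ is invertible in $\cC$, then $\frac1n$ is an attenuator.

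\begin{lemma}[Rescaling]\label{lem:rescale}
If $\cC$ has attenuators and $k$ is bounded, then $k\gamma$ is a contraction for some bounded epi $\gamma$.
\end{lemma}

\begin{proof}
We have $(f+g)\dg(f+g)+(f-g)\dg(f-g)=2f\dg f+2g\dg g$. By induction on the number of contractions whose sum is $k$, it follows that $k\dg k\le2^n$ for some $n$. Let $\gamma$ be a composite of $n$ attenuators. Then $\gamma\dg k\dg k\gamma\le2^n\gamma\dg\gamma\le1$.
\end{proof}

\subsection{Every trace respects solutions}\label{sec:sound}

In this subsection, we assume that $\cC$ has attenuators and that $\Tr$ is an arbitrary trace on one of the four subcategories. We only take traces of unitaries, and all we know about the results is that they are contractions. This lets us treat the four cases at once. We begin with solutions in which nothing travels around the loop.

\begin{lemma}[Empty loop]\label{lem:empty}
If $F$ is unitary, then $\Tr^XF$ respects every solution of the form $(u,0,v)$.
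\end{lemma}

\begin{proof}
We may precompose the solution with a bounded epi and cancel it afterwards. So by Lemma~\ref{lem:rescale}, assume that $u\colon T\to A$ is a contraction. Choose $k$ so that $(k;u)$ is an isometry. By superposing, we may replace $F,u,v$ by $1\oplus F$, $(k;u)$, $(k;v)$. Thus we may assume that $u$, and hence $v$, is an isometry.

For any isometry $m\colon T\to A\oplus X$, multiplying matrices shows that $(1_T\oplus F)U_m=U_{Fm}(1_T\oplus F)$. For $m=(u;0)$, this reads
\[
  (1_T\oplus F)(U_u\oplus1_X)=(U_v\oplus1_X)(1_T\oplus F).
\]
Naturality and superposing give $(1_T\oplus\Tr^XF)U_u=U_v(1_T\oplus\Tr^XF)$. The component $T\to B$ of this equation is $(\Tr^XF)u=v$.
\end{proof}

A \emph{flow} on a string diagram of unitaries assigns a bounded arrow to each wire, all with a common domain, so that each box sends the column on its incoming wires to the column on its outgoing wires.

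\begin{lemma}[Flows]\label{lem:flows}
If every directed cycle contains a wire on which a flow is zero, then the value of the diagram sends the inputs of the flow to its outputs.
\end{lemma}

\begin{proof}
Cut such a wire in each cycle. The resulting acyclic diagram is a unitary, and the flow gives a solution to which Lemma~\ref{lem:empty} applies.
\end{proof}

Different flows may vanish on different wires. Adding them gives information about flows that vanish nowhere on a cycle.

\begin{lemma}[Small arrows]\label{lem:small}
Let $x\colon T\to X$ be such that $2x$ is a contraction. Then $1-xx\dg$ is invertible.
\end{lemma}

\begin{proof}
Let $J=\psmall{x&x\\x&x}$ and $J'=\psmall{x&-x\\x&-x}$. Then $J\dg J+(J')\dg J'=4x\dg x\oplus4x\dg x\le1$. So $J$ is a contraction, and hence is the component $T\oplus T\to X\oplus X$ of a unitary
\[
  G\colon A'\oplus T\oplus T\to B'\oplus X\oplus X.
\]
Form a diagram by joining the last output of $G$ to the last input of $G\dg$, and the last output of $G\dg$ to the last input of $G$. Put arrows $y$ and $z$ on these two wires, respectively. Put $u_1$ on the free $T$-input of $G$, $u_2$ on the free $X$-input of $G\dg$, and $0$ on the inputs $A'$ and $B'$. These data extend to a flow exactly when
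\[
  y=x(u_1+z)\qquad\text{and}\qquad z=x\dg(u_2+y),
\]
and then the free $X$-output of $G$ carries $y$. Two such flows are
\[
  (u_1,u_2,y,z)=(-x\dg,\,1,\,0,\,x\dg)\qquad\text{and}\qquad(u_1,u_2,y,z)=(x\dg,\,-xx\dg,\,xx\dg,\,0).
\]
Lemma~\ref{lem:flows} applies to each, so its conclusion holds for their sum, in which $u_1=0$, $u_2=1-xx\dg$, and $y=xx\dg$. Hence the component $r\colon X\to X$ of the value of the diagram satisfies $r(1-xx\dg)=xx\dg$. Therefore $(1+r)(1-xx\dg)=1$. A self-adjoint arrow with a left inverse is invertible.
\end{proof}

For a general solution, the idea is to insert into the loop a resonator that acts as the identity, but contains a wire on which the solution vanishes.

\begin{proposition}[Traces respect solutions]\label{prop:sound}
If $F\colon A\oplus X\to B\oplus X$ is unitary, then $\Tr^XF$ respects every solution of $F$.
\end{proposition}

\begin{proof}
Let $(u,x,v)$ be a solution with domain $T$. By Lemma~\ref{lem:rescale}, we may assume that $2x$ is a contraction. Then $x$ is the component $T\to X$ of a unitary $H\colon T\oplus L\to X\oplus M$. Write $H(1;0)=(x;y)$ and $H\dg(1;0)=(x\dg;z)$. Consider the diagram
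\[
\begin{tikzpicture}[box/.style={draw,fill=white,rounded corners,minimum width=9mm,minimum height=11mm},font=\small]
  \draw (-1.4,1.2) node[left]{$A$} -- (5.4,1.2) node[right]{$B$};
  \draw (-1.4,.3) node[left]{$T$} -- (5.4,.3) node[right]{$T$};
  \draw[rounded corners] (-1,-.3) rectangle (5,-1);
  \node[box] at (0,0) {$H$};
  \node[box] at (4,0) {$H\dg$};
  \node[box,minimum height=13mm] at (2,.75) {$F$};
  \node[above] at (1,.3) {$X$};
  \node[above] at (3,.3) {$X$};
  \node[below] at (2,-.3) {$M$};
  \node[below] at (2,-1) {$L$};
\end{tikzpicture}
\]
The \emph{resonator} is the subdiagram formed by $H$, $H\dg$, and the wires $M$ and $L$. Its value is an arrow $N\colon X\oplus T\to X\oplus T$, where $X$ enters at $H\dg$ and leaves at $H$, and $T$ enters at $H$ and leaves at $H\dg$.

The resonator has a flow with $0$ on $L$, $y$ on $M$, and input and output both equal to $(x;1)$. It also has a flow with $0$ on $M$, $z$ on $L$, and input and output both equal to $(1;x\dg)$. By Lemma~\ref{lem:flows}, $N$ fixes
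\[
  \pmat{1&x\\x\dg&1}=\pmat{1&x\\0&1}\pmat{1-xx\dg&0\\x\dg&1}.
\]
This matrix is invertible by Lemma~\ref{lem:small}, so $N=1$. The value of the whole diagram is therefore $\Tr^XF\oplus1_T$.

The whole diagram has a flow with $u$ on $A$, $v$ on $B$, $1$ on both wires $T$, $x$ on both wires $X$, $y$ on $M$, and $0$ on $L$. Every directed cycle passes through $L$. So Lemma~\ref{lem:flows} gives $(\Tr^XF)u=v$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

Two implications remain. Lemma~\ref{lem:sufficient} shows that supports and the modular law make all contractions well-posed. For the converse, Lemma~\ref{lem:reflection} obtains supports as traces of reflections, and Lemma~\ref{lem:necessary} obtains the modular law by closing two loops in both orders.

\begin{lemma}[Modular law gives well-posedness]\label{lem:sufficient}
If $\Cb$ has supports and satisfies the modular law, then every contraction $f=\psmall{a&b\\c&d}\colon A\oplus X\to B\oplus X$ is well-posed.
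\end{lemma}

\begin{proof}
Write the projection $\nul(c,\,d-1)$ as a column $(u;x)$, and put $v=au+bx$. Then $(u,x,v)$ is a solution. Every solution $(u',x',v')$ is obtained from it by precomposing with $(u';x')$. It therefore suffices to show that $u$ is epic and that $v=tu$ for a contraction $t$.

The dagger of the row $(c,d)$ is a contraction, so $cc\dg+dd\dg+hh\dg=1$ for some contraction $h$. Suppose a bounded $l$ kills $1-d$. Then $ld=l$, so $l(c,h)(c,h)\dg l\dg=0$, and $lc=0$ by definiteness. Hence $\supp c\sqsubseteq\supp(1-d)$. By Lemma~\ref{lem:ore}, we have $cu'=(1-d)x'$ with $u'$ epic. Since $u'$ factors through $u$, the arrow $u$ is epic.

Choose $k$ so that $(f;k)$ is an isometry, and let $z=k(u;x)$. Then $u\dg u+x\dg x=v\dg v+x\dg x+z\dg z$. By Lemma~\ref{lem:supports}(c), we have $(v;z)=wu$ for a bounded $w$. Then $u\dg w\dg wu=u\dg u$, so $w$ is an isometry. Its first component is the required contraction $t$.
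\end{proof}

In the next three lemmas, we make the assumptions of Section~\ref{sec:sound}: $\cC$ has attenuators, and $\Tr$ is a trace on one of the four subcategories.

\begin{lemma}[Halving]\label{lem:half}
For every object $A$, the arrow $2\cdot1_A$ is invertible in $\Cb$.
\end{lemma}

\begin{proof}
Choose a bounded epi $\gamma\colon T\to A$ such that $2\gamma$ is a contraction, and choose $x\colon T\to X$ with $4\gamma\dg\gamma+x\dg x=1$. Then $m=(2\gamma;0;0;0;x)$ and $m'=(\gamma;\gamma;\gamma;\gamma;x)$ are isometries $T\to A^4\oplus X$. The unitary $U_{m'}U_m$ sends $(0;m)$ to $(0;m')$. By Proposition~\ref{prop:sound}, its trace over $X$ sends $(0;2\gamma;0;0;0)$ to $(0;\gamma;\gamma;\gamma;\gamma)$. So one of its components $w\colon A\to A$ satisfies $2w\gamma=\gamma$, and thus $2w=1$.
\end{proof}

\begin{lemma}[Trace of a reflection]\label{lem:reflection}
$\Cb$ has supports, and for every projection $p$ on $A\oplus X$,
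\[
  \Tr^X(2p-1)=2\supp(\pi_Ap)-1.
\]
\end{lemma}

\begin{proof}
Let $k=\pi_Ap$ and $e=\frac12(1+\Tr^X(2p-1))$. The unitary $2p-1$ has the solution $(k,\pi_Xp,k)$, so $ek=k$ by Proposition~\ref{prop:sound}. If a bounded $l$ kills $k$, then $p(l\dg;0)=0$. So $(l\dg,0,-l\dg)$ is a solution, and $el\dg=0$. Taking $l=1-e$, we find $e=ee\dg$, so $e$ is a projection. For general $l$ we get $le=0$. Thus $e=\supp k$.

Now let $k\colon T\to A$ be any bounded arrow. By Lemma~\ref{lem:rescale}, there is an isometry $m=(k\gamma;x)$ with $\gamma$ a bounded epi. We have just shown that $\pi_Amm\dg=k\gamma m\dg$ has a support. Since $\gamma m\dg$ is epic, this is also a support of $k$.
\end{proof}

\begin{lemma}[Trace gives the modular law]\label{lem:necessary}
$\Cb$ satisfies the modular law.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ore}, it suffices to verify the Ore condition. Let $c,s,g$ be as in Lemma~\ref{lem:graph}, and consider the unitary
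\[
  F=(1_A\oplus1_X\oplus-1_Y)(2g-1)=(-1_A\oplus-1_X\oplus1_Y)\bigl(2(1-g)-1\bigr).
\]
We compute $\Tr^{X\oplus Y}F$ in two ways.

First close $X$. By the first expression for $F$, naturality, and Lemma~\ref{lem:reflection}, the result is $(1_A\oplus-1_Y)(2p-1)$, where $p=\supp(\pi_{A\oplus Y}\,g)$. The arrow $(1-p)\pi_{A\oplus Y}$ kills $g$, so $p$ fixes $(1_A;0)$ by Lemma~\ref{lem:graph}(b). Hence $(1_A\oplus-1_Y)(2p-1)$ fixes it too. By Lemma~\ref{lem:empty}, closing $Y$ then gives
\[
  \Tr^{X\oplus Y}F=1_A.
\]

Instead, first close $Y$. By the second expression for $F$, the result is $2q-1$, where
\[
  q=1-\supp\bigl(\pi_{A\oplus X}(1-g)\bigr)=\nul\bigl((1-g)\iota_{A\oplus X}\bigr).
\]
Write $q$ as a column $(u;x)$. Then $g$ fixes $(u;x;0)$, so $cu=sx$. By Lemma~\ref{lem:reflection}, closing $X$ then gives
\[
  \Tr^{X\oplus Y}F=2\supp u-1.
\]
Comparing the two answers, we get $\supp u=1$. So $u$ is epic.
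\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $(a)\Rightarrow(b)$, apply Proposition~\ref{prop:fractions} to $\Cb$. The resulting category $\cD$ has the same unitaries as $\cC$, so $\Db=\Cb$ by Proposition~\ref{prop:dilation}.

For $(b)\Rightarrow(a)$, note that $\cD$ has supports $\supp k=kk^+$. If $\supp c\sqsubseteq\supp s$, then $c=s(s^+c)$. So $\cD$ satisfies the Ore condition, and hence the modular law. All projections are bounded, so both properties pass to $\Db$.

The implication $(a)\Rightarrow(c)$ is Lemma~\ref{lem:sufficient}. Proposition~\ref{prop:wellposed} gives $(c)\Rightarrow(d)$ and the dagger traces, and $(d)\Rightarrow(e)$ is trivial. If $\cC$ has attenuators, then Lemmas~\ref{lem:reflection} and~\ref{lem:necessary} give $(e)\Rightarrow(a)$.

For uniqueness, suppose $\cC$ has attenuators and $\Tr$ is a trace on one of the four subcategories. Then (c) holds, so we also have the trace $\tau$. By Proposition~\ref{prop:sound}, $\Tr$ and $\tau$ agree on unitaries. If $f$ is an isometry, then $U_f$, with its columns exchanged, is a unitary $F$ such that $(\iota'\oplus1_X)f=F(\iota\oplus1_X)$ for biproduct injections $\iota,\iota'$. So for a trace on the isometries, naturality gives
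\[
  \iota'\Tr^Xf=(\Tr^XF)\iota=(\tau^XF)\iota=\iota'\tau^Xf,
\]
and $\Tr=\tau$. The case of coisometries is dual. Every contraction has the form $(\pi\oplus1_X)F(\iota\oplus1_X)$ with $F$ unitary, so naturality settles this case as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}(i)]
Let $m$ be a dagger kernel of $k\dg$, that is, a kernel that is an isometry. Then $1-mm\dg$ is a support of $k$ in $\cC$. So $\cC$, and hence $\Cb$, has supports. By Lemma~\ref{lem:supports}(b), $\cC$ has attenuators, and Theorem~\ref{thm:main} applies.
\end{proof}

Parts (ii) and (iii) are proved in Appendix~\ref{app:operator}.

\section*{Conclusion and future work}

In the presence of attenuators, having a trace on any of the four subcategories is a property of the category, and it amounts to supports together with the modular law. Pseudoinverses are not necessary. However, whenever a trace exists, they can be adjoined to $\Cb$ without creating new contractions, so every trace is the trace of \cite{FS} in a suitable extension.

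We leave two questions open. In a C*-category with supports, the modular law holds exactly when all isometric endomorphisms are unitary. We do not know whether this is true in every dagger additive category with supports. Also, we have classified traces without assuming attenuators only to the extent of deciding their existence for matrices over integral domains. Appendix~\ref{app:counter} shows that a general classification would have to go beyond the feedback equation.

\appendix

\section{Operator algebras}\label{app:operator}

An \emph{additive C*-category} is a C*-category \cite{GLR} with finite dagger biproducts. Its contractions are the arrows of norm at most $1$. So all arrows are bounded, and $\frac12$ is an attenuator. A unital C*-algebra is \emph{Rickart} if for each element $k$ there is a projection $p$ such that $lk=0\Leftrightarrow lp=0$ for all elements $l$. It is \emph{finite} if all its isometries are unitary.

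\begin{proof}[Proof of Corollary~\ref{cor:main}(ii)]
For arrows $k$ into $A$ and $l$ out of $A$, we have $lk=0$ if and only if $(l\dg l)(kk\dg)=0$. Hence the category has supports if and only if all endomorphism algebras are Rickart.

Suppose one of the four subcategories is traced. By Theorem~\ref{thm:main}, supports exist and contractions are well-posed. Let $s\colon X\to X$ be an isometry and $e=1-ss\dg$. The coisometry $(e,s)\colon X\oplus X\to0\oplus X$ has a solution $eu+sx=x$ with $u$ epic. Then $x\dg x=u\dg eu+x\dg x$, so $e=0$. Thus the algebras are finite.

Conversely, suppose they are finite and Rickart. We obtain the modular law by a classical argument \cite{Kaplansky}. Write $p\sim q$ if $p=w\dg w$ and $q=ww\dg$ for some $w$. This is an equivalence relation on projections. If $p\sim q\sqsubseteq p$, then $w+1-p$ is an isometry with support $q+1-p$, so $p=q$ by finiteness.

For every $k$, we have $\supp k\dg\sim\supp k$. Indeed, let $h=(k\dg k)^{1/2}$ and $e=\supp h=\supp k\dg$. By Lemma~\ref{lem:supports}(c), we have $k=wh$, and we may assume $w=we$. From $h(w\dg w-e)h=0$ we get $w\dg w=e$. Also $k$ and $w$ are killed by the same arrows, so $ww\dg=\supp k$. Taking $k=(1-q)m$ for projections $m$ and $q$, we obtain
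\[
  m-(m\wedge q)\;\sim\;(m\vee q)-q.
\]
Now let $p\sqsubseteq r$, $n=p\vee(q\wedge r)$, and $m=(p\vee q)\wedge r$. Then $m$ and $n$ both have join $p\vee q$ with $q$, and both have meet $j=q\wedge r$ with $q$. Hence $m-j\sim n-j\sqsubseteq m-j$, and so $m=n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}(iii)]
The unilateral shift on $\ell^2$ is an isometry that is not unitary, so this follows from (ii).
\end{proof}

\begin{remark}[An explicit obstruction]
Let $s\colon\ell^2\to\ell^2$ be the diagonal operator with entries $\frac1n$, and let $c\colon\mathbb{C}\to\ell^2$ be the vector $(\frac1n)_{n\ge1}$. The range of $s$ is dense but does not contain $c$, so $cu=sx$ forces $u=0$. For the unitary $F$ on $\mathbb{C}\oplus\ell^2\oplus\ell^2$ in the proof of Lemma~\ref{lem:necessary}, the feedback equation therefore dictates the answer $1$ when the two loops are closed in one order, and $-1$ in the other.
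\end{remark}

\begin{example}[Finite von Neumann algebras]\label{exa:vn}
Let $M$ be a finite von Neumann algebra. Its matrix algebras are again finite von Neumann algebras, and von Neumann algebras are Rickart \cite{Berberian}. So in the category $\Mat(M)$ of finite matrices over $M$, each of the four subcategories has a unique trace.

For instance, let $M=\ell^\infty$, $h=(\frac1n)_{n\ge1}$, and $r=\sqrt{2h-h^2}$. The unitary $\psmall{h-1&r\\r&1-h}$ is the one considered in \cite[Appendix~B]{FS}. Its kernel-image trace is undefined, because $r$ is not a multiple of $h$ in $\ell^\infty$. But it has the solution $(h,r,h)$, and $h$ is epic, so its trace is $1$.
\end{example}

\section{Matrices over integral domains}\label{app:domains}

Over an integral domain, the existence of a trace can be decided without assuming attenuators. A matrix is \emph{monomial} if it has exactly one nonzero entry in each row and each column.

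\begin{proposition}[Integral domains]\label{prop:domains}
Let $R$ be an integral domain with involution. Let $K$ be the field of fractions of the subring $R_{\mathrm b}$ generated by the entries of unitary matrices over $R$. The four subcategories of $\Mat(R)$ are either all traced or all not traced. They are traced if and only if
\begin{enumerate}[(i)]
\item every unitary matrix over $R$ is monomial, or
\item $\Mat(K)$ is definite and every unitary matrix over $K$ has its entries in $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (i). The contractions are then the matrices with at most one nonzero entry $\alpha$ in each row and column, each satisfying $\alpha\dg\alpha=1$. Let $\psmall{a&b\\c&d}\colon A\oplus X\to B\oplus X$ be such a matrix. A path of nonzero entries that starts in $A$ or ends in $B$ cannot repeat a coordinate, so $d^nc=0$ and $bd^n=0$ for large $n$. Put $x=\sum_nd^nc$ and $t=a+bx$. Then $(1,x,t)$ is a solution, and $t$ is a contraction because distinct paths from $A$ to $B$ are disjoint. Any solution $(u',x',v')$ satisfies $bx'=\sum_nbd^n(1-d)x'=bxu'$, so $v'=tu'$. Thus condition (c) of Theorem~\ref{thm:main} holds.

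Assume (ii). Every matrix over $K$ factors as $me$ with $m$ injective and $e$ surjective. By definiteness, it has the pseudoinverse $e\dg(ee\dg)^{-1}(m\dg m)^{-1}m\dg$. Since $\Mat(K)$ and $\Mat(R)$ have the same unitaries, condition (b) holds.

Conversely, suppose that one of the four subcategories is traced and (i) fails. Some column of a unitary has two nonzero entries $\alpha,\beta$. Then $\gamma=\alpha\beta\ne0$ satisfies $2\gamma\dg\gamma\le(\alpha\dg\alpha+\beta\dg\beta)^2\le1$, so $\Mat(R)$ has attenuators. By Theorem~\ref{thm:main}, its bounded subcategory $\Mat(R_{\mathrm b})$ has supports. It is therefore definite, and by clearing denominators, so is $\Mat(K)$. If $U$ is unitary over $K$, choose a nonzero $\sigma\in R_{\mathrm b}$ such that $\sigma U$ has entries in $R_{\mathrm b}$. Lemma~\ref{lem:supports}(c), applied to $\sigma1$ and $\sigma U$, shows that $U$ has entries in $R_{\mathrm b}$.
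\end{proof}

\begin{example}[The Clifford+$T$ ring]
Let $R=\Z[\frac1{\sqrt2},i]$. Then $\Mat(R)$ has attenuators, but $3$ is not invertible. By Theorem~\ref{thm:main} and Lemma~\ref{lem:supports}(b), none of its four subcategories has a trace.
\end{example}

\section{Counterexamples}\label{app:counter}

We show that without attenuators, the three one-way implications in Theorem~\ref{thm:main} are strict and traces need not be unique. The first example already appears in \cite[Appendix~D]{FS} as a trace without pseudoinverses.

\begin{counterexample}[Well-posed without supports]
All unitaries in $\Mat(\Z)$ are monomial, so (c) holds by the proof of Proposition~\ref{prop:domains}. But $2$ is not invertible, so (a) and (b) fail.
\end{counterexample}

For the remaining examples, we use the converse of the principle in Section~\ref{sec:trace}. Suppose we can assign values to string diagrams so that acyclic diagrams get their usual values, and so that replacing a subdiagram by its value changes nothing. Then we have a trace, because the two sides of each axiom have the same diagram.

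\begin{counterexample}[Only the contractions are traced]
Consider sets and integer matrices with finitely many nonzero entries in each row and column, with transposition as the dagger. The contractions are the partial injections with signs. They have the usual trace of partial injections \cite{HS}, with the signs carried along: follow each input through the diagram, multiplying signs, and send it to $0$ if it never reaches an output.

On the other hand, a bijection $\{*\}\sqcup\mathbb{N}\to\emptyset\sqcup\mathbb{N}$ is a unitary, as is its inverse. There is no isometry $\{*\}\to\emptyset$ and no coisometry $\emptyset\to\{*\}$. So the other three subcategories are not traced. Thus (e) holds and (d) fails.
\end{counterexample}

\begin{counterexample}[Traced but not well-posed]\label{cex:eps}
Let $R=\Z[\eps]/(\eps^2,2\eps)$, with the trivial involution. The unitaries of $\Mat(R)$ are the matrices $F_0(1+\eps K)$, where $F_0$ is a signed permutation matrix and $K$ is a symmetric matrix over $\Z/2$.

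Regard a string diagram of contractions as a weighted graph on the coordinates of its wires, with separate edges for the integer part and the $\eps$-part of each matrix entry. Every vertex has at most one incoming and one outgoing integer edge, and a path of nonzero weight uses at most one $\eps$-edge. Hence only finitely many paths from inputs to outputs have nonzero weight. Summing over them defines a value that is compatible with substitution.

If all boxes are unitary, the integer edges form \emph{strands} from inputs to outputs, together with closed \emph{cycles}. For strands or cycles $P$ and $Q$, let $K_{PQ}$ be the sum, over all boxes, of the entries $K_{ij}$ with $i$ on $P$ and $j$ on $Q$. The value of the diagram is the signed permutation given by the strands, multiplied by $1+\eps(K_{PQ})$, where $P$ and $Q$ range over strands. Since $K_{PQ}=K_{QP}$, this is unitary. By the dilations used in the proof of Theorem~\ref{thm:main}, the other three subcategories are also closed under this trace. So (d) holds.

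However, the unitary $\psmall{1&\eps\\\eps&1}$ has the solution $(0,1,\eps)$, which no arrow respects. So (c) fails.
\end{counterexample}

\begin{counterexample}[Two different traces]
In Counterexample~\ref{cex:eps}, modify the value of a diagram of unitaries by adding $\sum_ZK_{PZ}$ to $K_{PP}$ for each strand $P$, where $Z$ ranges over the cycles. The result is still unitary, and acyclic diagrams are unaffected. The new value is also compatible with substitution. Indeed, diagonal corrections do not change $K_{PQ}$ for $P\neq Q$, and each cycle $Z$ contributes $K_{PZ}$ to the strand $P$ exactly once, whether or not it lies inside the subdiagram. We thus obtain a second trace on the unitaries. On $\psmall{1&\eps\\\eps&1}$, the first trace gives $1$ and the second gives $1+\eps$.
\end{counterexample}

\end{document}
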